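\documentclass[reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\setlist[enumerate,1]{label={\rm(\roman*)}}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\GL{\mathrm{GL}}\def\PGL{\mathrm{PGL}}\def\SL{\mathrm{SL}}
\def\GammaL{\Gamma\mathrm{L}}
\def\Aut{\mathrm{Aut}}\def\Out{\mathrm{Out}}\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}\def\Tr{\mathrm{Tr}}
\def\bbF{\mathbb{F}}\def\bbZ{\mathbb{Z}}\def\Fbar{\overline{\mathbb{F}}_p}
\def\bfZ{\mathbf{Z}}\def\bfF{\mathbf{F}}\def\bfO{\mathbf{O}}
\def\calL{\mathcal{L}}\def\rmH{\mathrm{H}}
\def\leqs{\leqslant}\def\geqs{\geqslant}

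\begin{document}

\title{The finite groups with boundedly many automorphism orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A structure theorem is proved, for every $k$, for the finite groups with at most $k$ automorphism orbits.
Such a group is nilpotent-by-abelian-by-bounded, and each Sylow subgroup of its Fitting subgroup is built from $k^{O(1)}$ finite fields in the manner of Higman's Suzuki $2$-groups.
As a consequence, there are at most $n^{k^{O(1)}}$ such groups of order $n$, a polynomial in $n$ for each fixed $k$.
Polynomial growth occurs already for $k=3$.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite.
We write $\omega(N)$ for the number of \textit{automorphism orbits} of a group $N$, that is, of orbits of $\Aut(N)$ on $N$, and we call $N$ a \textit{$k$-orbit group} if $\omega(N)=k$.
The subject goes back to G.\,Higman's determination of the Suzuki $2$-groups~\cite{Hig63}.
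Each of these groups is a Cartesian product of two or three copies of a finite field.
Its multiplication is given by a short formula involving field automorphisms, and a large group of automorphisms acts on the coordinates by scalars.
The simplest examples, which make sense for every prime $p$, are the groups $A_p(n,\theta)=\bbF_{p^n}\times\bbF_{p^n}$ with $1\neq\theta\in\Aut(\bbF_{p^n})$ and
\[(x,y)(x',y')=(x+x',\,y+y'+x\,x'^{\,\theta}).\]

The $2$-orbit groups are the non-trivial elementary abelian groups.
The $3$-orbit groups that are not $p$-groups were found by Laffey and MacHale~\cite{LM}, and the $2$-groups by Bors and Glasby~\cite{BG} and by Li and Zhu~\cite{LZ1}.
The classification was completed by Li and Zhu~\cite{LZ2}, and independently by Glasby~\cite{Gla24}.
For $k>3$ the known results mainly concern groups that are not $p$-groups.
Solvable groups of this kind are described in~\cite{LM} for $k=4$ and by Kato~\cite{Kato} for $k=5$, and the non-solvable groups with $k\leqs 6$ are classified in~\cite{DGB}.
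For general $k$, a theorem of Bors, Giudici and Praeger~\cite{BGP} bounds the index of the solvable radical, but it does not describe the radical itself.

The main difficulty lies with $p$-groups.
There are at least $p^{2m^3/27-O(m^2)}$ groups of order $p^m$, see~\cite{Hig60}, and one might expect $k$-orbit groups to become similarly unmanageable once $k$ is large enough.
The purpose of this paper is to show that this never happens: the pattern found by Higman persists for every $k$.

The classification for $k=3$ rests on Hering's list of transitive linear groups.
Our first theorem takes the place of that list.
Suppose that a group $T$ acts on a finite field $K$ of characteristic $p$ through $\GammaL(1,K)$, that is, by maps $x\mapsto ax^\sigma$.
The \textit{multipliers} of $T$ are the elements $a\in K^\times$ for which $x\mapsto ax$ is induced by an element of $T$.
We call the action \textit{$c$-ample} if there are at least $|K|^{1/c}/p$ multipliers.
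An $\bbF_pT$-module is \textit{$c$-ample} if it is a direct sum of at most $c$ fields with $c$-ample actions.

In the following statements $k\geqs2$, and $\gamma$ is an absolute constant.

\begin{thm}\label{thm:linear}
Let $V$ be an $\bbF_pG$-module with at most $k$ composition factors, and suppose that $G$ has at most $k$ orbits on the vectors of each of them.
Then $G$ has a $p'$-subgroup $T$ such that $V$ is a $k^\gamma$-ample $\bbF_pT$-module.
\end{thm}

To state the structure theorem we need a measure for the length of a formula.
Let $K_1,K_2,K_3$ be finite subfields of $\Fbar$, numbered so that $|K_1|\geqs|K_2|\geqs|K_3|$.
An $\bbF_p$-trilinear form on $K_1\times K_2\times K_3$ has \textit{length at most $h$} if it can be written as
\[(x,y,z)\mapsto\Tr_{K_1/\bbF_p}\Big(x\sum_{i=1}^h y^{\theta_i}\lambda_i(z)\Big),\]
where $\theta_i\in\Aut(K_2)$, the maps $\lambda_i:K_3\to\Fbar$ are additive, and the sum takes values in $K_1$.
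If the three fields are equal, we also require that $\lambda_i(z)=\epsilon_iz^{\phi_i}$ with $\epsilon_i\in K_3$ and $\phi_i\in\Aut(K_3)$.
For instance, the commutator map of $A_p(n,\theta)$ corresponds to the form $\Tr(x(yz^\theta-y^\theta z))$ of length $2$, whereas an arbitrary form on $\bbF_{p^n}$ may need $n^2$ terms.

For a $p$-group $P$, let $\calL(P)$ be the graded Lie algebra over $\bbF_p$ of its lower exponent-$p$ central series.
Let $\bfF(N)$ denote the Fitting subgroup of $N$.

\begin{thm}\label{thm:structure}
Let $N$ be a group with $\omega(N)\leqs k$, let $p$ be a prime, and let $P=\bfO_p(N)$.
Then the following statements hold.
\begin{enumerate}
\item $N$ has a characteristic subgroup $N_1\geqs\bfF(N)$ of index at most $2^{k^\gamma}$ such that $N_1/\bfF(N)$ is abelian, has fewer than $k$ generators, and has composition length less than $k^2$.
\item There is a $p'$-subgroup $T\leqs\Aut(N)$ such that $\calL(P)=K_1\oplus\cdots\oplus K_s$ is a $k^\gamma$-ample $\bbF_pT$-module.
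\item For all $i,j,l$, the form $\Tr([x,y]_l\,z)$ on $K_i\times K_j\times K_l$ has length at most $k^\gamma$, after reordering the variables. Here $[x,y]_l$ is the component of $[x,y]$ in $K_l$.
\end{enumerate}
\end{thm}

If $P$ has exponent $p$ and $p\geqs k$, then (ii) and (iii) also hold for the Lazard Lie algebra of $P$, and so they describe the multiplication of $P$ completely.
The abelian section in (i) cannot be omitted, because of the $3$-orbit Frobenius groups in~\cite{LM}.
The groups $\mathrm{A}_5^t$ have $\binom{t+3}{3}$ automorphism orbits, so the index in (i) can be as large as $2^{k^{1/3}}$.

\begin{corollary}\label{cor:dl}
The solvable radical of a $k$-orbit group has derived length $O(\log k)$.
\end{corollary}

The conditions in Theorem~\ref{thm:structure} are necessary ones, and we do not obtain a list for any particular $k$.
They are, however, strong enough to show that for every $k$ the list has polynomial size.
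Let $f_k(n)$ be the number of isomorphism types of groups $N$ of order $n$ with $\omega(N)\leqs k$.

\begin{thm}\label{thm:count}
The following statements hold.
\begin{enumerate}
\item $f_k(n)\leqs n^{k^\gamma}$ for all $n$.
\item There is an absolute constant $\varepsilon>0$ such that, for each $k\geqs 3$, we have $f_k(n)\geqs n^{\varepsilon\log k}$ for infinitely many $n$.
\end{enumerate}
\end{thm}

If a transitive permutation group has a regular normal subgroup $N$, then its rank is the number of orbits of a point stabilizer acting on $N$ by conjugation.
This gives the following analog, for arbitrary rank, of the description of holomorphs of rank $3$ in~\cite{LZ2}.

\begin{corollary}
A regular normal subgroup of a permutation group of rank at most $k$ has the structure given in Theorem~\ref{thm:structure}.
There are at most $n^{k^\gamma}$ holomorphs of degree $n$ and rank at most $k$.
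\end{corollary}

The paper is organized as follows.
Section~\ref{sec:ample} contains basic facts on $k$-orbit groups, and determines the invariant trilinear forms on ample modules.
Theorem~\ref{thm:linear} is proved in Section~\ref{sec:linear}, and Theorem~\ref{thm:structure} in Section~\ref{sec:structure}.
In Section~\ref{sec:count} we prove Theorem~\ref{thm:count}, ending with the examples for its lower bound.
The proofs use the classification of finite simple groups.

\section{$k$-orbit groups and ample modules}\label{sec:ample}

Throughout, logarithms are to base $2$ unless indicated, and implied constants are absolute.
A quantity is \textit{bounded} if it is at most $k^{O(1)}$, and \textit{small} if its logarithm is bounded.
Thus a product of boundedly many small numbers is small, and so is $|\Aut(X)|$ when $|X|$ is small.
An action or a module is \textit{ample} if it is $c$-ample with $c$ bounded.

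Let $X$ be a simple group of Lie type in characteristic $p$.
We write $q_X=p^{f_X}$ for its field parameter (as in $\mathrm{PSU}(m,q_X)$ or $\mathrm{Sz}(q_X)$), $\ell$ for the rank of the algebraic group, and $z$ for the order of the center of the simply connected finite group.
Then
\begin{equation}\label{eq:lie}
z\leqs\ell+1,\qquad |\Out(X)|\mbox{ divides }6zf_X,\qquad|\Aut(X)|\leqs q_X^{O(\ell^2)},
\end{equation}
see~\cite[Section 5.1]{KL}.
The Tits group is counted as sporadic, and in characteristic $2$ we regard type $B$ as type $C$.

\subsection{Basic properties}\

\begin{lemma}\label{lem:basic}
Suppose that $\omega(N)\leqs k$.
\begin{enumerate}
\item On the factors of any characteristic series of $N$, the group $\Aut(N)$ has in total fewer than $k$ orbits of non-identity elements.
\item Each non-abelian composition factor $X$ of $N$ has small order.
\end{enumerate}
\end{lemma}
\begin{proof}
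The preimages of the orbits in (i) are disjoint invariant subsets of $N\setminus\{1\}$, which proves (i).

Some characteristic section of $N$ is a power $X^t$.
Considering the elements of its first factor, we see that $\omega(X)\leqs k$.
If $X=\mathrm{A}_m$, then products of disjoint $3$-cycles show that $m=O(k)$.
If $X$ is of Lie type, then the simply connected group has at least $q_X^{\ell/2}$ conjugacy classes~\cite{Ste}.
Hence $q_X^{\ell/2}\leqs 6z^2f_Xk$, and so $\ell\log q_X=O(\log k)$.
Now (ii) follows from~\eqref{eq:lie}.
\end{proof}

\begin{example}
The group $T=\bbF_{p^n}^\times$ acts on $A_p(n,\theta)$ by $(x,y)\mapsto(ax,aa^\theta y)$.
It has $p^n-1$ multipliers on the first coordinate and at least $p^{n/2}-1$ on the second.
So the sum of the two coordinate fields is $2$-ample.
\end{example}

An action on a field of order $p^n$ with $m$ multipliers is $c$-ample if and only if
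\begin{equation}\label{eq:ample}
n\leqs c(1+\log_pm).
\end{equation}

\begin{lemma}\label{lem:ample}
Let $V$ be a $c$-ample $\bbF_pT$-module.
\begin{enumerate}
\item The dual module $V^*$ is $c$-ample.
\item $V$ is $c(1+\log j)$-ample for each subgroup of index $j$ in $T$.
\item $V$ has composition length at most $2c^2$. Hence $\dim\Hom_T(V,Y)\leqs 2c^2\dim Y$ for every $\bbF_pT$-module $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
With respect to the trace form, the map contragredient to $x\mapsto ax^\sigma$ is $x\mapsto a^{-1}x^\sigma$, which gives (i).
A subgroup of index $j$ retains at least $m/j$ of $m$ multipliers, which gives (ii).
The multipliers on a summand of order $p^n$ generate a subfield of degree $\nu\geqs\max\{1,\log_pm\}$.
Every submodule of the summand is a vector space over this subfield, and $n/\nu\leqs2c$ by~\eqref{eq:ample}.
This gives (iii).
\end{proof}

\subsection{Invariant trilinear forms}\

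As in Higman's work~\cite{Hig63} and in the treatment of Singer cycles in~\cite{LZ2}, we study invariant forms by comparing eigenvalues.
Here the three fields may differ, and the characters involved are not known explicitly.

\begin{proposition}\label{prop:forms}
Let $c\geqs2$ be an integer, and let $T$ act $c$-amply on fields $K_1,K_2,K_3$ of degrees $n_1\geqs n_2\geqs n_3$ over $\bbF_p$.
Then the $T$-invariant trilinear forms on $K_1\times K_2\times K_3$ have length at most $c^{O(1)}$, and they form a space of dimension at most $c^{O(1)}n_1$.
\end{proposition}
\begin{proof}
Let $D$ be the subgroup of $T$ acting by scalars on all three fields, so that $|T:D|\leqs n_1^3$.
Let $\xi_i\in\Hom(D,\Fbar^\times)$ be the character by which $D$ acts on $K_i$, and let $o_i$ be its order.
We write characters additively.
Then $o_i$ divides $p^{n_i}-1$, and~\eqref{eq:ample} gives
\begin{equation}\label{eq:orders}
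n_i\leqs c(1+\log_po_i+\log|T:D|).
\end{equation}

The monomials $x^{p^a}y^{p^b}z^{p^e}$, with $0\leqs a<n_1$, $0\leqs b<n_2$ and $0\leqs e<n_3$, form a basis of the space of $\Fbar$-valued $\bbF_p$-trilinear maps.
The group $T$ permutes the lines which they span, and the stabilizer of each line is $D$.
Put
\[\Sigma=\{(b,e):\xi_1+p^b\xi_2+p^e\xi_3=0\}.\]
Exactly $n_1|\Sigma|$ monomials are fixed by $D$.
So the space of invariant forms has dimension $n_1|\Sigma|/|T:D|$, and each invariant form can be written as
\[\Tr_{K_1/\bbF_p}\Big(x\sum_{(b,e)\in\Sigma}\epsilon_{be}\,y^{p^b}z^{p^e}\Big).\]
The proposition therefore holds whenever $|\Sigma|\leqs c^{O(1)}$.
Since $|\Sigma|\leqs n_1^2$, we may assume that $\Sigma\neq\emptyset$ and that $1+3\log n_1\leqs n_1/(16c^2)$.
Then~\eqref{eq:orders} gives
\begin{equation}\label{eq:orders2}
\log_po_i\geqs n_i/c-n_1/(16c^2).
\end{equation}

\textbf{Case 1}: $n_3\leqs n_1/(8c)$.
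As $\Sigma\neq\emptyset$, we have $o_1\leqs o_2o_3$, and hence $o_2/o_3\geqs o_1/o_3^2>p^{n_1/(4c)}$.
If $(b,e),(b',e')\in\Sigma$ with $b<b'$, then $(p^{b'-b}-1)\xi_2\in\langle\xi_3\rangle$.
So $o_2$ divides $(p^{b'-b}-1)o_3$, and $b'-b>n_1/(4c)$.
Thus at most $4c$ values of $b$ occur in $\Sigma$, and each invariant form has length at most $4c$.

Let $\nu$ be the order of $p$ modulo $o_3$.
For each $b$ there are at most $n_3/\nu$ values of $e$.
By~\eqref{eq:orders}, $n_3\leqs c(1+\nu+\log|T:D|)\leqs3c\nu|T:D|$.
Hence the dimension is at most $12c^2n_1$.

\textbf{Case 2}: $n_3>n_1/(8c)$.
Put $w=n_1/(32c^2)$.
Then $o_i\geqs p^{2w}$ for all $i$, by~\eqref{eq:orders2}.
Divide $[0,n_1)^2$ into $(32c^2)^2$ half-open squares of side $w$.
It suffices to show that each square contains at most two points of $\Sigma$.

Let $(b,e)$ and $(b',e')$ be distinct points of $\Sigma$ in one square.
Each of the equalities $b=b'$, $e=e'$ and $b-b'=e-e'$ would give $(p^j-1)\xi_i=0$ with $0<j<w$, for $i=3$, $2$ and $1$ respectively.
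So none of them holds.

Suppose that a square contains three points $(b_i,e_i)$ of $\Sigma$, with $b_1<b_2<b_3$.
Let $e_0=\min e_i$, $u_i=p^{b_i-b_1}$ and $v_i=p^{e_i-e_0}$.
The integer matrix with rows $(1,u_i,v_i)$ annihilates the column $(\xi_1,p^{b_1}\xi_2,p^{e_0}\xi_3)$, so $o_1$ divides its determinant.
The determinant is, up to sign, twice the area of a triangle in a square of side less than $p^w$.
Its absolute value is thus less than $p^{2w}\leqs o_1$, and so it vanishes.
Hence
\[\frac{u_3-u_2}{u_2-u_1}=\frac{v_3-v_2}{v_2-v_1}.\]
The left side is positive, so $e_1,e_2,e_3$ is monotone.
The left side has $p$-adic valuation $b_2-b_1>0$.
The right side has valuation $e_2-e_1$ if the $e_i$ increase, and $e_3-e_2<0$ if they decrease.
Thus $b_2-b_1=e_2-e_1$, a contradiction.
\end{proof}

Summing over triples of summands and using Lemma~\ref{lem:ample}\,(i), we obtain the following.

\begin{corollary}\label{cor:hom}
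If $V$ is an ample $\bbF_pT$-module, then $\dim\Hom_T(V\otimes V,V)\leqs k^{O(1)}\dim V$.
\end{corollary}

\section{Linear groups with few orbits}\label{sec:linear}

In this section we prove Theorem~\ref{thm:linear}.
A single subgroup $T$ has to work for all composition factors of $V$.
We therefore choose it from the abstract structure of $G$, and then check its action on each primitive constituent.

\subsection{Two lemmas on subgroups}\

\begin{lemma}\label{lem:solvable}
For each non-abelian simple group $X$, fix a prime $r(X)$ such that the Sylow $r(X)$-normalizers of $X$ are solvable.
Then every group $G$ has a solvable subgroup $S$ whose image $\overline S$ in each quotient $\overline G$ of $G$ satisfies the following conditions.
\begin{enumerate}
\item $\overline S$ contains the solvable radical of $\overline G$.
\item For each component $L$ of $\overline G$, the group $\overline S\cap L$ is the normalizer in $L$ of a Sylow $r(L/\bfZ(L))$-subgroup of $L$.
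\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be a minimal normal subgroup of $G$, and let $S_1/M$ be the subgroup given by induction for $G/M$.
If $M$ is abelian, put $S=S_1$.
If $M\cong X^t$ is non-abelian, put $S=N_{S_1}(R)$, where $R$ is a Sylow $r(X)$-subgroup of $M$.
In both cases $S$ is solvable and $SM=S_1$.
So we need only consider quotients $\overline G$ in which $\overline M\cong M$.

By induction, $\overline{S_1}$ contains the solvable radical of $\overline G$.
A component $L\not\leqs\overline M$ centralizes $\overline M$ and maps onto a component of $\overline G/\overline M$ with central kernel.
So $\overline{S_1}\cap L$ is a Sylow normalizer as in (ii).
This finishes the proof if $M$ is abelian.

If $M$ is non-abelian, then the solvable radical of $\overline G$ also centralizes $\overline M$.
An element of $S_1$ whose image centralizes $\overline M$ centralizes $M$, and so lies in $S$.
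This proves (i), and (ii) for $L\not\leqs\overline M$.
For $L\leqs\overline M$, condition (ii) follows from $\overline S\cap\overline M=N_{\overline M}(\overline R)$.
\end{proof}

\begin{lemma}\label{lem:jordan}
Let $Y=K^d$ for a finite field $K$ of characteristic $p$, and let $T\leqs\GammaL(Y)$ be a $p'$-group.
Then $T$ has a subgroup $T_1$ of index at most $2^{O(d^3)}$ such that $Y$ is a direct sum of $T_1$-invariant $K$-subspaces, each of which is an extension field of $K$ on which $T_1$ acts semilinearly.
\end{lemma}
\begin{proof}
We use induction on $d$.
Let $T_0=T\cap\GL(Y)$, and write $T=T_0\langle\varphi\rangle$.
The representation of $T_0$ lifts to characteristic zero.
By Jordan's theorem~\cite[Theorem 14.12]{Isa76}, $T_0$ has an abelian subgroup of index $2^{O(d^2)}$.
By the Chermak--Delgado theorem~\cite[Theorem 1.41]{Isa08}, we may take it to be characteristic at the cost of squaring the index.
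If this subgroup $D$ consists of scalars, replace $T$ by $D\langle\varphi\rangle$, whose linear part is abelian.
Thus, after passing to a subgroup of index $2^{O(d^2)}$, either $T_0$ consists of scalars, or $T_0$ contains a non-scalar abelian normal subgroup $D$ of $T$.

In the first case, let $\sigma$ be the field automorphism associated with $\varphi$, and let $o$ be its order.
Then $\varphi^o$ is a scalar fixed by $\sigma$.
Norms of finite fields are surjective, so $(a\varphi)^o=1$ for some $a\in K^\times$.
By Galois descent, $a\varphi$ fixes a basis of $Y$, and the lines spanned by this basis are $T$-invariant.

In the second case, the $K$-algebra spanned by $D$ is a product of fields and is different from $K$.
A subgroup of index at most $d!$ normalizes each of these fields.
It acts semilinearly on the corresponding summands of $Y$, whose dimensions $d_i$ over these fields satisfy $d_i<d$ and $\sum d_i\leqs d$.
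Apply induction to each summand and intersect the resulting subgroups.
The bound on the index follows since $d^2+\sum d_i^3\leqs d^3$.
\end{proof}

\subsection{Quasisimple groups}\

We record the representation theory that we need.

\begin{theorem}\label{thm:reps}
Let $L$ be quasisimple, let $X=L/\bfZ(L)$, and let $U$ be a non-trivial irreducible $\Fbar L$-module of dimension $b$.
\begin{enumerate}
\item {\rm(\cite{LS})} If $X$ is sporadic, or of Lie type in characteristic other than $p$, then $\log|\Aut(X)|=O((\log b)^2)$.
\item {\rm(\cite{Jam,Wag})} If $X=\mathrm{A}_m$ with $m$ sufficiently large and $b<m^2/5$, then $U$ is the fully deleted permutation module, of dimension $m-1$ or $m-2$.
\item {\rm(\cite{Ste,Cur})} If $X$ is of Lie type in characteristic $p$, then $U\cong\bigotimes_{i=0}^{f_X-1}M_i^{(p^i)}$ for uniquely determined restricted irreducible modules $M_i$ of the algebraic group (with the usual smaller set of weights for Suzuki and Ree groups).
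Each non-trivial $M_i$ has dimension greater than $\ell$.
The fixed space on $U$ of a Sylow $p$-subgroup is a highest weight line.
\item {\rm(\cite[Theorem 5.1]{Lub})} If $\ell>11$ and $1<\dim M_i\leqs\ell^3/8$, then up to duality either $M_i$ is the natural module, or $\dim M_i\geqs\ell^2/2$ and $M_i$ has highest weight $\varpi_2$, $2\varpi_1$ or, in type $A$, $\varpi_1+\varpi_\ell$.
\end{enumerate}
\end{theorem}

The next lemma is a quantitative version of a step in the description of affine groups of bounded orbital diameter by Liebeck, Macpherson and Tent~\cite{LMT}; see also~\cite{Rek}.
The use of sums of vectors from a short orbit comes from that work.

\begin{lemma}\label{lem:natural}
There is a bounded integer $b_0\geqs30k^2$ with the following property.
Let $U=\bbF_q^b$ with $q=p^f$, let $L\leqs\GL(U)$ be quasisimple and absolutely irreducible, and let $X=L/\bfZ(L)$.
Suppose that $\Gamma=N_{\GammaL(U)}(L)$ has at most $k^2$ orbits on $U$.
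Then
\begin{equation}\label{eq:order}
q^{b-1}\leqs k^2f\,|\Aut(X)|.
\end{equation}
If $b>b_0$, then $L$ is a classical group in characteristic $p$ with natural module $M=\bbF_{q_0}^b$, and $U\cong M^h$ as $\bbF_pL$-modules, where $h<k^2$.
In particular, $q=q_0^h$.
\end{lemma}
\begin{proof}
We have $|\Gamma|\leqs f(q-1)|\Aut(X)|$, which gives~\eqref{eq:order}.

Suppose that $L$ has an orbit of length $\lambda$ on $1$-spaces.
Then $\Gamma$ has an orbit $\Delta$ of non-zero vectors with $|\Delta|<\lambda qf|\Out(X)|$.
The sets of sums of at most $j$ elements of $\Delta$ are $\Gamma$-invariant, and they increase strictly with $j$ until they reach $U$.
So $q^b\leqs(|\Delta|+1)^{k^2}$, and
\begin{equation}\label{eq:diam}
b\leqs k^2\big(2+\log_q(\lambda|\Out(X)|)\big).
\end{equation}

Assume that $b$ exceeds a sufficiently high fixed power of $k$.
By~\eqref{eq:order}, we have $b\leqs2\log_q|\Aut(X)|$.
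This excludes the groups in Theorem~\ref{thm:reps}\,(i).
If $X=\mathrm{A}_m$, then $b\leqs2m\log m$, so $m$ is large and $U$ is the fully deleted permutation module.
We may then take $\lambda\leqs m^2$, and~\eqref{eq:diam} gives $b=O(k^2\log b)$, a contradiction.

Thus $X$ is of Lie type in characteristic $p$.
Let $u$ be the number of non-trivial modules $M_i$ for $U\otimes\Fbar$.
This module is isomorphic to its twist by the $q$-th power map.
So the set of $i\in\bbZ/f_X\bbZ$ with $M_i$ non-trivial is invariant under adding $f$.
Hence $f_X\leqs uf$, and~\eqref{eq:lie} gives
\[(\ell+1)^u\leqs b=O(u\ell^2).\]
As $u\leqs\log b$, the rank $\ell$ also exceeds a high power of $k$.
It follows that $u\leqs2$ and $b=O(\ell^2)$.

By Theorem~\ref{thm:reps}\,(iv), the highest weight involves only $\varpi_1$, $\varpi_2$ and, in type $A$, $\varpi_{\ell-1}$, $\varpi_\ell$.
So the highest weight line, which is defined over $\bbF_q$ by Theorem~\ref{thm:reps}\,(iii), is fixed by a parabolic subgroup of index $q^{O(\ell)}$.
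Now~\eqref{eq:diam} gives $b=O(k^2\ell)$, and so $b<\ell^2/2$.
Therefore $u=1$, and $U\otimes\Fbar$ is the natural module up to an automorphism of $L$.

It follows that $U\cong M\otimes_{\bbF_{q_0}}\bbF_{q_0}^h$ as $\bbF_pL$-modules, for some $h$.
The composition length of the $\bbF_pL$-submodule generated by a vector is $\Gamma$-invariant.
It equals the tensor rank of the vector, and so takes all values from $0$ to $\min\{b,h\}$.
Hence $h<k^2$.
\end{proof}

We now choose the primes $r(X)$ in Lemma~\ref{lem:solvable}.
Call $X$ \textit{large} if it is a classical group in characteristic $p$ whose natural module $M=\bbF_{q_0}^b$ has dimension $b>b_0$.
By Theorem~\ref{thm:reps}, its non-trivial projective representations in characteristic $p$ then have degree greater than $b_0$.
For a large group, put
\[e=\begin{cases}
b-2&\mbox{if $X$ is orthogonal of plus type,}\\
b-1&\mbox{if $X$ is orthogonal with $b$ odd, or unitary with $b$ even,}\\
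b&\mbox{otherwise.}
\end{cases}\]
Write $q_0^e=p^j$, and let $r(X)$ be a prime modulo which $p$ has order $j$.
Such a prime exists by Zsigmondy's theorem.

Let $L\leqs\GL(M)$ be the quasisimple classical group, and let $R$ be a Sylow $r(X)$-subgroup of $L$.
We use the following standard facts on Singer cycles, see~\cite{Hup}.
The group $R$ is cyclic, and on the $e$-dimensional space $[M,R]$ it spans over $\bbF_p$ a field of order $q_0^e$.
The centralizer $C_L(R)$ induces on $[M,R]$ a multiplicative subgroup of this field of order at least $q_0^{e/2-1}$.
Finally, $N_L(R)$ is solvable, since it acts semilinearly on this field, and the isometry group of $C_M(R)$ is solvable.

If $X$ is of Lie type in characteristic $p$ and is not large, put $r(X)=p$; the Sylow normalizers are the Borel subgroups.
In all other cases put $r(X)=2$; the Sylow normalizers are solvable by the Odd Order Theorem.

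\subsection{Primitive groups}\label{sec:prim}\

In this subsection, $W$ is an $\bbF_p$-space, and $H\leqs\GL(W)$ is irreducible and primitive with at most $k$ orbits on $W$.
Let $K$ be maximal among the subfields of $\End(W)$ normalized by $H$.
Put
\[|K|=q=p^f,\qquad d=\dim_KW,\qquad H_0=C_H(K),\qquad Z=H\cap K^\times.\]
Then $H/H_0$ is cyclic of order dividing $f$.

Let $B\leqs H_0$ be normal in $H$.
By Clifford's theorem and primitivity, the $K$-algebra $KB$ spanned by $B$ is simple.
Its center is a field normalized by $H$, and hence equals $K$.
So $KB$ is a full matrix algebra over $K$.
In particular, $B\leqs Z$ if $B$ is abelian.

Apply this to $F=\bfF(H_0)$, and write $KF\cong\mathrm{M}_a(K)$.
Every characteristic abelian subgroup of $F$ lies in $Z$, so $F$ has center $Z$ and class at most $2$.
Representatives of the cosets of $Z$ in $F$ afford distinct characters of $F$ under conjugation, so they form a basis of $KF$.
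Thus $|F:Z|=a^2$, and
\begin{equation}\label{eq:fit}
|H_0:C_{H_0}(F)|\leqs|\Hom(F/Z,Z)|\,|\Aut(F/Z)|\leqs a^{2+4\log a}.
\end{equation}

Let $L_1,\dots,L_t$ be the components of $H$, and let $X_i=L_i/\bfZ(L_i)$.
They lie in $H_0$.
The algebra $KL_i$ is semisimple, and its center is central in $K(L_1\cdots L_t)$, so its center is $K$.
Hence
\[W=U_1\otimes_K\cdots\otimes_KU_t\otimes_KU',\qquad KL_i=\End_K(U_i),\qquad b_i=\dim_KU_i\geqs2.\]
Let $H_1$ consist of the elements of $C_{H_0}(F)$ that normalize every $L_i$.
The generalized Fitting subgroup of $H_0$ contains its centralizer.
So $H_1/Z$ embeds in $\prod\Aut(X_i)$, and also in $\prod\PGL(U_i)$.

\begin{lemma}\label{lem:prim}
The following statements hold.
\begin{enumerate}
\item $t<k$, and if $t\geqs4$ then $f$ is bounded.
\item $\min\{b_i,d/b_i\}<k^2$, and $L_i\leqs\GL(U_i)$ satisfies the hypothesis of Lemma~\ref{lem:natural}.
\item If $b_i\leqs b_0$ for all $i$, then $d$ is bounded.
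\item $|H_0:H_1|$ is small.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $W=U_i\otimes U_i'$, and let $\rho_i(w)$ be the rank of $w$ in this tensor product.
The multiset of the numbers $\rho_i(w)$ is $H$-invariant.
Using sums of at most two pure tensors, for each $j\in\{0,2,3,\dots,t\}$ we find $w\neq0$ with exactly $j$ of these ranks equal to $2$.
So $t<k$.

Suppose that $t\geqs4$.
Take the tensor product of planes in $U_1,\dots,U_4$ and lines in the other factors.
If two vectors of this $16$-dimensional space are conjugate under $\GL(U_1)\otimes\cdots\otimes\GL(U_t)\otimes\GL(U')$, then their supports in the factors correspond, and so they are conjugate under $\GL(2,q)^{\otimes4}$.
The latter group has order less than $q^{13}$.
The former group contains a subgroup of index at most $f\,t!$ in $H$.
Hence $q^3\leqs kf\,t!$, which proves (i).

The group $N_H(L_i)$ has at most $k^2$ orbits on $W$.
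It preserves $\rho_i$, which takes all values from $0$ to $\min\{b_i,d/b_i\}$.
Its elements have the form $g\otimes g'$, with $g$ and $g'$ semilinear and $g$ normalizing $L_i$.
Considering the vectors $u\otimes u'$ for a fixed $u'\neq0$, we obtain (ii).

If all $b_i\leqs b_0$, then~\eqref{eq:fit} and $a\leqs d$ give
\[q^d\leqs k|H|\leqs kf\cdot t!\cdot d^{2+4\log d}\cdot q^{1+tb_0^2}.\]
So $d\leqs k^{O(1)}+O((\log d)^2)$, which proves (iii).
In that case $a$ is bounded.
If some $b_i>b_0$, then $a\leqs d/b_i<k^2$, since $KF$ commutes with $KL_i$.
In both cases (iv) follows from (i) and~\eqref{eq:fit}.
\end{proof}

Consider the following condition on an $\bbF_pT$-module $Y$.
\begin{enumerate}
\item[$(*)$] $Y$ has bounded dimension over a field $E$, and $T$ acts $E$-semilinearly. Moreover, some subgroup $C\leqs T$ acts $E$-linearly, and $Y$ is a direct sum of $C$-invariant $E$-lines on each of which $C$ acts amply.
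\end{enumerate}

\begin{proposition}\label{prop:prim}
Let $H^*$ be a normal subgroup of $H$ of index at most $(k^2)!$.
Let $S$ be a solvable subgroup of $H^*$ satisfying conditions {\rm(i)} and {\rm(ii)} of Lemma~\ref{lem:solvable} in $H^*$, and let $T$ be a Hall $p'$-subgroup of $S$.
Then $W$ is a direct sum of at most two $T$-submodules satisfying $(*)$.
\end{proposition}
\begin{proof}
Note that $L_i$ is a component of $H^*$ whenever $|X_i|>(k^2)!$.

\textbf{Step 1}: we reduce to bounded dimension.
If all $b_i\leqs b_0$, put $Y=W$ and $J=H$.

Otherwise, say $b_1>b_0$.
Then $d/b_1<k^2$, so $b_i<k^2$ for $i>1$, and $L_1$ is normal in $H$.
By Lemma~\ref{lem:natural}, $X_1$ is large, and $W$ is a sum of at most $k^4$ copies of the natural module of $L_1$.
Since $b_1>30k^2$, we have $|X_1|>(k^2)!$.
So $S\cap L_1=N_{L_1}(R)$ for a Sylow $r(X_1)$-subgroup $R$ of $L_1$.
Put $Y=C_W(R)$ and $J=N_H(R)$.
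Then $S\leqs J$ and $W=[W,R]\oplus Y$, where $\dim_KY\leqs2k^2$.

The space $[W,R]$ has dimension at most $k^4$ over the field $E$ of order $q_0^e$ spanned by $R$, and $S$ acts on it semilinearly.
The $E$-scalars induced by $S$ form a group of order at least $q_0^{e/2-1}$.
This is a normal $p'$-subgroup of the group induced by $S$, so it is induced by a subgroup of $T$.
Hence $[W,R]$ satisfies $(*)$.

If $y$ and $y^h$ lie in $Y$, with $h\in H$, then $R$ and $R^h$ are Sylow subgroups of the stabilizer of $y^h$ in $L_1$.
By Sylow's theorem, $y$ and $y^h$ are conjugate under $J$.

Thus, in both cases, $Y$ has bounded dimension over $K$, and $J\geqs S$ has at most $k$ orbits on $Y$.
It remains to prove $(*)$ for $Y$, with $E=K$.
If $f$ is bounded, we can take $C=1$.
So we assume that $Y\neq0$ and that $f$ exceeds a sufficiently high fixed power of $k$.

\textbf{Step 2}: we compare the fields of the components with $K$.
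By Lemma~\ref{lem:prim}\,(i), $t\leqs3$.
By~\eqref{eq:order}, $|\Aut(X_i)|\geqs q/(k^2f)$, and hence every $L_i$ lies in $H^*$.

Suppose that $b_i\leqs b_0$.
Then $X_i$ is of Lie type in characteristic $p$, since otherwise $|\Aut(X_i)|$ would be small by Theorem~\ref{thm:reps}\,(i) and (ii).
It is not large, and its rank is less than $b_0$.
Write $f_i=f_{X_i}$.
By~\eqref{eq:lie}, $f/f_i$ is bounded, and in particular $f_i>6$.
By Zsigmondy's theorem, there is a prime modulo which $p$ has order $f_i$.
This prime divides $|X_i|$, and hence $|\GL(b_i,q)|$.
So $f_i$ divides $jf$ for some $j\leqs b_0$.
It follows that $f_i\leqs b_0f$ and that $f/\gcd(f,f_i)$ is bounded.

If $b_i>b_0$, the last two statements hold because $q=q_0^h$ with $h<k^2$.
Put $g=\gcd(f,f_1,\dots,f_t)$.
Since $t\leqs3$, the ratio $f/g$ is bounded.

\textbf{Step 3}: we construct $C$.
Let $\beta=\max\{b_0,\dim_KY\}$, and let $\pi$ be the set of primes greater than $\beta$ that divide $p^g-1$.
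For each prime $r$, lifting the exponent gives $(p^g-1)_r\leqs p^rg_r$, where subscripts denote $r$-parts.
Hence
\begin{equation}\label{eq:pi}
(q-1)_\pi\geqs(p^g-1)_\pi\geqs p^{g-1-\beta^2}/g.
\end{equation}

Let $J_0=J\cap H_0$ and $S_0=(Z\cap H^*)\prod_i(S\cap L_i)$.
Then $S_0$ is a normal subgroup of $S$ contained in $J_0$.
By considering $J_0\cap ZL_1\cdots L_t$, we see that $|J_0:S_0|$ divides
\[|H_0:H_1|\cdot|Z:Z\cap H^*|\cdot\prod_i|\Out(X_i)|\cdot\prod_{b_i\leqs b_0}|L_i:S\cap L_i|.\]
The first two factors are small.

If $b_i\leqs b_0$, then $|L_i:S\cap L_i|$ is the index of a Borel subgroup of $X_i$.
By the Bruhat decomposition, it is congruent modulo $p^{f_i}-1$ to the order of the Weyl group of the $BN$-pair.
The prime divisors of that order are at most $\ell+1\leqs b_0$.
So this index is prime to $\pi$, and so is the number $z$ in~\eqref{eq:lie}.
If $b_i>b_0$, then $X_i$ is not of linear type because $Y\neq0$.
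So $z$ divides $4$ or $p^{f_i}+1$, and again $z$ is prime to $\pi$.
In all cases $|\Out(X_i)|_\pi\leqs f_i\leqs b_0f$.

Let $C$ be a Hall $\pi$-subgroup of $T\cap S_0$.
It is a Hall $\pi$-subgroup of $S_0$, so
\begin{equation}\label{eq:index}
|J_0:C|_\pi\leqs2^{k^{O(1)}}f^3.
\end{equation}

\textbf{Step 4}: we verify $(*)$.
The irreducible constituents of $C$ on $Y\otimes_K\Fbar$ have degrees that are $\pi$-numbers at most $\beta$, so they are linear.
An eigenvalue of an element of $C$ has degree at most $\beta$ over $K$.
This degree is the order of $q$ modulo a $\pi$-number, and it is itself a $\pi$-number because every prime in $\pi$ divides $q-1$.
So the degree is $1$.
Thus $Y$ is a direct sum of $C$-invariant $K$-lines.

Let $Ky$ be one of them, and let $m$ be the number of multipliers of $C$ on it.
The stabilizer of $Ky$ in $J$ has at most $k$ orbits on $Ky$.
So its stabilizer in $J_0$ induces a subgroup of index at most $kf$ in $K^\times$.
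In this subgroup, the group induced by $C$ has index dividing $|J_0:C|$.
Taking $\pi$-parts, we obtain $(q-1)_\pi\leqs kfm\,|J_0:C|_\pi$.
Now~\eqref{eq:pi} and~\eqref{eq:index} give
\[g\leqs\log_pm+5\log f+k^{O(1)}.\]
Since $f/g$ is bounded, $f\leqs k^{O(1)}(1+\log_pm)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Maschke's theorem, we may replace $V$ by the direct sum of its composition factors.
Each factor is a direct sum of blocks permuted transitively by $G$, such that the stabilizer of a block $W$ induces an irreducible primitive group $H$ on $W$.
Counting non-zero coordinates shows that each factor has fewer than $k$ blocks.
Moreover, $H$ has at most $k$ orbits on $W$.

Let $G^*$ be the subgroup fixing all blocks, so that $|G:G^*|\leqs(k^2)!$.
Choose $S\leqs G^*$ by Lemma~\ref{lem:solvable}, and let $T_0$ be a Hall $p'$-subgroup of $S$.
Proposition~\ref{prop:prim} applies to the images of $G^*$, $S$ and $T_0$ on each block.
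So $V$ is a direct sum of boundedly many $T_0$-modules $Y$ satisfying $(*)$.
Apply Lemma~\ref{lem:jordan} to each of them, and let $T$ be the intersection of the resulting subgroups of $T_0$.
Then $|T_0:T|$ is small, and $V$ is a direct sum of boundedly many fields on which $T$ acts semilinearly.

Let $E'\subseteq Y$ be one of these fields, and let $E$ and $C\leqs T_0$ be as in $(*)$.
Then $[E':E]$ is bounded.
The elements of $C\cap T$ acting $E'$-linearly on $E'$ form a subgroup $C'$ of small index in $C$.
The $EC'$-module $E'$ is a submodule of $Y$, so it contains a copy of one of the lines in $(*)$.
By Lemma~\ref{lem:ample}\,(ii), $C'$ acts amply on that line.
Hence $C'$ acts amply on $E'$, and so does $T$.
\end{proof}

\section{The structure of $k$-orbit groups}\label{sec:structure}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $A=\Aut(N)$.
By Lemma~\ref{lem:basic}\,(i), the $\bbF_pA$-module $\calL(P)$ satisfies the hypothesis of Theorem~\ref{thm:linear}.
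This gives (ii).
The form in (iii) is $T$-invariant when $T$ acts on $K_l$ by the dual action.
So (iii) follows from Lemma~\ref{lem:ample}\,(i) and Proposition~\ref{prop:forms}.
If $P$ has exponent $p\geqs k$, then its class is less than $p$, and the same argument applies to its Lazard Lie algebra.

For (i), fix a maximal characteristic series of $N$.
The subgroup centralizing all its factors is $\bfF(N)$.
By Lemma~\ref{lem:basic}, each non-abelian factor is $X^t$ with $|X|$ small and $t<k$, so its centralizer has small index.

Decompose each abelian factor into primitive blocks for $A$, as in the proof of Theorem~\ref{thm:linear}.
By Lemma~\ref{lem:basic}\,(i), there are fewer than $k$ blocks $W_j$ in total.
For each block choose a field $E_j\subseteq\End(W_j)$ as in Section~\ref{sec:prim}, in such a way that $A$ permutes these fields.
We define characteristic subgroups $N_3\geqs N_2\geqs N_1$ as follows.
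The group $N_3$ consists of the elements that centralize the non-abelian factors and fix every block.
The group $N_2$ consists of the elements of $N_3$ that act $E_j$-linearly on every $W_j$, and $N_1$ of those that act as $E_j$-scalars on every $W_j$.

Clearly $|N:N_3|$ is small.
The subgroup of $A$ fixing every block has index at most $k!$, and it centralizes $N_3/N_2$ because the groups $\Aut(E_j)$ are abelian.
Since $A$ has at most $k$ orbits on $N_3/N_2$, we obtain $|N_3:N_2|\leqs k\cdot k!$.

Fix a block, and use the notation of Section~\ref{sec:prim} for the group $H$ induced by its stabilizer in $A$.
The image $B$ of $N_2$ is a normal subgroup of $H$ contained in $H_0$.
It centralizes each component that it does not contain.
So $(B\cap H_1)/(B\cap Z)$ embeds in the product of the groups $\Aut(X_i)$ with $L_i\leqs B$.
These $X_i$ are composition factors of $N$, and so they have small order.
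By Lemma~\ref{lem:prim}\,(i) and (iv), $|B:B\cap Z|$ is small.
Hence $|N_2:N_1|$ is small, and therefore so is $|N:N_1|$.

Finally, $N_1/\bfF(N)$ embeds in $\prod E_j^\times$, so it is abelian with fewer than $k$ generators.
It has at most $k$ element orders, so its exponent is a product of fewer than $k$ primes.
Thus its composition length is less than $k^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dl}]
The group $\bfF(N)$ has class less than $k$, so $N_1$ has derived length $O(\log k)$.
The solvable radical of $N/N_1$ has composition length at most $k^\gamma$.
By~\cite{Gla89}, a solvable group of composition length $m\geqs2$ has derived length $O(\log m)$.
\end{proof}

\section{The number of $k$-orbit groups}\label{sec:count}

\subsection{The upper bound}\

We build $N$ from $N/\bfF(N)$ by successive extensions, and count only the extensions that admit the automorphisms provided by Theorem~\ref{thm:linear}.

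\begin{lemma}\label{lem:h2p}
Let a $p'$-group $T$ act on a $p$-group $P$.
Let $V$ be the direct sum of the factors of a $T$-invariant central series of $P$ with elementary abelian factors.
Then $\rmH^2(P,\bbF_p)$ embeds in $V^*\oplus(V\otimes V)^*$ as a $T$-module.
\end{lemma}
\begin{proof}
All $\bbF_pT$-modules are semisimple.
Let $Y$ be the last non-trivial term of the series, and write $V=V'\oplus Y$.
By the Lyndon--Hochschild--Serre spectral sequence, $\rmH^2(P,\bbF_p)$ embeds in
\[\rmH^2(P/Y,\bbF_p)\oplus\big(\Hom(P/Y,\bbF_p)\otimes Y^*\big)\oplus\rmH^2(Y,\bbF_p).\]
The second summand embeds in $(V'\otimes Y)^*$.
The third is $Y^*\oplus(\Lambda^2Y)^*$, by the universal coefficient theorem.
Apply induction to the first.
\end{proof}

Let $N$ be a group of order $n$ with $\omega(N)\leqs k$.
Put $Q=N/\bfF(N)$ and $Q_1=N_1/\bfF(N)$.
By Theorem~\ref{thm:structure}\,(i), $|Q|$ is a product of at most $\mu$ primes, where $\mu$ is bounded.

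Fix a prime $p$ dividing $|\bfF(N)|$.
Let $P=\bfO_p(N)$ and $N_{(p)}=N/\bfO_{p'}(\bfF(N))$, so that $N_{(p)}$ has the normal subgroup $P$ with quotient $Q$.
Let $P=P_0>\cdots>P_r=1$ be a maximal chain of characteristic subgroups of $N$.
Put $V_i=P_{i-1}/P_i$ and $V=\bigoplus V_i$.
Then $r<k$, and each $V_i$ is a semisimple $\bbF_pQ$-module.

By Theorem~\ref{thm:linear}, $V=K_1\oplus\cdots\oplus K_s$ is ample for some $p'$-subgroup $T$ of $\Aut(N)$.
Since $|\Aut(Q/Q_1)|$ is small, we may assume by Lemma~\ref{lem:ample}\,(ii) that $T$ centralizes $Q/Q_1$.
Every subgroup of $\prod\GammaL(1,K_j)$ is generated by $2s$ elements, so we may also assume that $T$ is generated by $2s$ elements.
Finally, replace $T$ by its image in $\Aut(N_{(p)})$.
A $p'$-automorphism of $N_{(p)}$ that is trivial on $Q$ and on $V$ is trivial.
Hence
\begin{equation}\label{eq:embed}
T\leqs\Aut(Q)\times\GammaL(1,K_1)\times\cdots\times\GammaL(1,K_s).
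\end{equation}
Put $R=Q{:}T$ and $\Gamma_i=(N_{(p)}/P_i){:}T$.
Then $\Gamma_0=R$, and $\Gamma_i$ has the normal subgroup $V_i$ with quotient $\Gamma_{i-1}$.

\begin{lemma}\label{lem:h2}
We have $\dim\rmH^2(\Gamma_{i-1},V_i)\leqs k^{O(1)}\dim V$.
\end{lemma}
\begin{proof}
The normal subgroup $\overline P=P/P_{i-1}$ of $\Gamma_{i-1}$ acts trivially on $V_i$ and has quotient $R$.
By the spectral sequence, it suffices to prove the bound for each of
\[\rmH^2(R,V_i),\qquad\rmH^1(R,\Hom(\overline P,V_i)),\qquad\big(\rmH^2(\overline P,\bbF_p)\otimes V_i\big)^R.\]

A Sylow $p$-subgroup of $R$ has order at most $p^\mu$, and so it has a presentation with at most $\mu^2$ relations.
Restriction to this subgroup is injective, so $\dim\rmH^2(R,V_i)\leqs\mu^2\dim V_i$.

By Lemma~\ref{lem:h2p}, the third space embeds in $\Hom_T(V,V)\oplus\Hom_T(V\otimes V,V)$.
So it satisfies the bound by Lemma~\ref{lem:ample}\,(iii) and Corollary~\ref{cor:hom}.

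The $R$-module $\Hom(\overline P,V_i)$ has a filtration with fewer than $k$ factors, each of the form $M=\Hom(V_j,V_i)$.
Since $T$ centralizes $Q/Q_1$, the subgroup $R_1=Q_1T$ is normal in $R$.
The inflation-restriction sequence gives
\[\dim\rmH^1(R,M)\leqs\dim\rmH^1(R/R_1,M^{R_1})+\dim\rmH^1(R_1,M).\]
The group $R/R_1\cong Q/Q_1$ is generated by $\mu$ elements, so the first term is at most $\mu\dim\Hom_T(V_j,V_i)$.
The Sylow $p$-subgroup of $Q_1$ is a normal Sylow subgroup of $R_1$, and it acts trivially on $M$.
Let $Y$ be its Frattini quotient, which has dimension less than $k$.
Then $\rmH^1(R_1,M)$ embeds in
\[\Hom_T(Y,M)\cong\Hom_T(V_j,Y^*\otimes V_i).\]
Both terms therefore satisfy the bound, by Lemma~\ref{lem:ample}\,(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}\,{\rm(i)}]
By Pyber's theorem~\cite{Pyb}, if no prime occurs in $m$ with exponent greater than $\mu$, then there are at most $m^{O(\mu^2)}$ groups of order $m$.
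So there are at most $n^{k^{O(1)}}$ possibilities for $Q$.
Fix one of them.
The group $N$ is the fibre product of the epimorphisms $N_{(p)}\to Q$, where $p$ runs over the fewer than $k$ primes dividing $n/|Q|$.
It suffices to show that, for each $p$, there are at most $n^{k^{O(1)}}$ possibilities for $N_{(p)}\to Q$, up to isomorphism over $Q$.

There are at most $n$ choices for the sequence of fields $K_1,\dots,K_s$.
The group on the right of~\eqref{eq:embed} has order at most $n^{\mu+2}$, and $T$ has boundedly many generators.
Hence both the order of $R=Q{:}T$ and the number of choices for it are at most $n^{k^{O(1)}}$.

Each $V_i$ is a semisimple $R$-module, since it is semisimple for $Q$ and $|R:Q|$ is prime to $p$.
It has bounded composition length by Lemma~\ref{lem:ample}\,(iii).
As $R$ has at most $|R|$ irreducible modules over $\bbF_p$, there are at most $n^{k^{O(1)}}$ choices for $V_1,\dots,V_r$.

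Given $\Gamma_{i-1}\to R$ and $V_i$ arising from some $N$, Lemma~\ref{lem:h2} shows that there are at most $n^{k^{O(1)}}$ choices for the extension $\Gamma_i\to\Gamma_{i-1}$.
After $r<k$ steps we obtain $\Gamma_r\to R$, and $N_{(p)}$ is the preimage of $Q$.
This completes the proof.
\end{proof}

\subsection{Quotients of Heisenberg groups}\

For the lower bound we use quotients of Heisenberg groups.
Lewis and Wilson~\cite{LW} showed that such quotients fall into many isomorphism classes, and Lemma~\ref{lem:iso} is a form of their isomorphism criterion.
The use of a field automorphism to fuse the central elements is taken from~\cite{LZ2}.

\begin{example}\label{exam:heis}
Let $q=3^f$ and $U=\bbF_q^2$.
For $y\in\bbF_q$ and $u,v\in U$, put $B_y(u,v)=\Tr_{\bbF_q/\bbF_3}(y\det(u,v))$.
Let $Y$ be an $\bbF_3$-subspace of $\bbF_q$ of dimension $t\geqs1$, and let $B(u,v)\in Y^*$ be the functional $y\mapsto B_y(u,v)$.
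Define $N_Y=U\times Y^*$ with multiplication
\[(u,\alpha)(v,\alpha')=(u+v,\,\alpha+\alpha'+B(u,v)).\]
Then $|N_Y|=3^{2f+t}$ and $\bfZ(N_Y)=N_Y'=Y^*$.
The automorphisms induced by $\SL(2,q)$, together with the central automorphisms, are transitive on $N_Y\setminus Y^*$.
Hence $\omega(N_Y)\leqs3^t+1$.
\end{example}

\begin{lemma}\label{lem:iso}
If $N_Y\cong N_{Y'}$, then $Y'=aY^\sigma$ for some $a\in\bbF_q^\times$ and $\sigma\in\Aut(\bbF_q)$.
\end{lemma}
\begin{proof}
An isomorphism yields $\bbF_3$-linear bijections $g:U\to U$ and $\tau:Y'\to Y$ such that $B_y(u^g,v^g)=B_{\tau(y)}(u,v)$ for all $y\in Y'$.
Fix $0\neq y_0\in Y'$.
The form $B_{y_0}$ is non-degenerate, and $B_y(u,v)=B_{y_0}((y/y_0)u,v)$.
It follows that $g$ conjugates the scalar $\tau(y)/\tau(y_0)$ to the scalar $y/y_0$.
So conjugation by $g$ is an isomorphism between the subfields generated by $Y/\tau(y_0)$ and $Y'/y_0$.
It extends to some $\sigma\in\Aut(\bbF_q)$, and $Y'/y_0=(Y/\tau(y_0))^\sigma$.
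\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}\,{\rm(ii)}]
First let $k\geqs10$, and put $t=\lfloor\log_3(k-1)\rfloor\geqs2$.
There are at least $3^{t(f-t)}$ subspaces $Y$ of dimension $t$, and at most $qf$ of them give any one group.
So, with $n=3^{2f+t}$ and $f\to\infty$, we have
\[f_k(n)\geqs n^{(t-1)/2-o(1)}.\]

It remains to treat $k=3$.
Let $f=8e$, and let $\varphi$ be the automorphism $x\mapsto x^{3^e}$ of $\bbF_q$, of order $8$.
By the normal basis theorem, $\bbF_q$ is a free $\bbF_3\langle\varphi\rangle$-module of rank $e$.
So it has $(9^e-1)/8$ submodules $Y$ isomorphic to a given faithful irreducible module of dimension $2$.
For each such $Y$, the map $\varphi$ induces an automorphism of $N_Y$ that permutes the eight non-zero elements of $Y^*$ transitively.
Thus $N_Y$ is a $3$-orbit group.

If $Y$ and $aY^\sigma$ are both $\varphi$-invariant, then $a^\varphi/a$ stabilizes $Y^\sigma$.
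For given $Y$ and $\sigma$, this leaves at most $8$ values for $a^\varphi/a$, and so at most $8\cdot3^e$ values for $a$.
By Lemma~\ref{lem:iso}, with $n=3^{16e+2}$ we obtain
\[f_3(n)\geqs\frac{9^e-1}{512\,e\,3^e}=n^{1/16-o(1)}.\qedhere\]
\end{proof}

\end{document}
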